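\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\elm}{elm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}

\title{Parabolic bundles on elliptic curves and pairs of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

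\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez Vargas that the moduli space of rank 2 parabolic bundles with fixed determinant on a 2-punctured elliptic curve is $\P^1\times\P^1$, and of the accompanying Torelli theorem. We embed the curve as a plane cubic. Wedging two sections attaches to every semistable bundle a line through each puncture. This pair of lines classifies the bundle, and the special curve of the moduli space consists of the pairs of chords drawn to a common point of the cubic. We then obtain the del Pezzo double cover of the moduli space without coordinate computations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus one, and let $T=t_1+t_2$ with $t_1\neq t_2$. A parabolic bundle $\mE=(E,p_1,p_2)$ on $(C,T)$ is a rank 2 vector bundle with a direction $p_i\subset E|_{t_i}$ chosen over each puncture. Given weights $\bmu\in[0,1]^2$, the index of a line subbundle $L\subset E$ is
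\[
\ind(L)=\deg E-2\deg L+\sum_{p_i\not\subset L}\mu_i-\sum_{p_i\subset L}\mu_i .
\]
One calls $\mE$ semistable if no index is negative, and stable if all are positive. We write $\Bun^{\bmu}_\Delta(C,T)$ for the moduli space of semistable bundles of determinant $\Delta$.

This space was described by Fern\'andez Vargas in \cite{FV}, and our purpose is to simplify the proof. The \emph{wall} is the diagonal $\mu_1=\mu_2$ of the square if $\deg\Delta$ is even, and the diagonal $\mu_1+\mu_2=1$ if it is odd. We allow all weights except the two corners where the wall ends, at which the moduli space is not a surface (see Section \ref{sec:moduli}). In particular, we cover the wall and both chambers of \cite{FV}, which lie in the open square. The main result is the following.

\begin{thmx}\label{A}
For every $\Delta$, we have $\Bun^{\bmu}_\Delta(C,T)\cong\P^1\times\P^1$. Off the wall, all its points are stable. On the wall, the strictly semistable points form a smooth curve $\Gamma$ of bidegree $(2,2)$.
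\end{thmx}

The surface does not depend on $(C,T)$, but the position of $\Gamma$ inside it does.

\begin{thmx}\label{B}
We have $\Gamma\cong C$, and the embedded curve $\Gamma$ determines $(C,T)$. More precisely, the assignment $(C,T)\mapsto\Gamma$ and the double cover defined by $|T|$ give bijections from the set of isomorphism classes of pairs $(C,T)$ onto, respectively:
\begin{itemize}
\item the set of smooth $(2,2)$-curves in $\P^1\times\P^1$, modulo $\mathbf G=\PGL(2)\times\PGL(2)$;
\item the set of pairs $(\underline W,t)$, where $\underline W\subset\P^1$ consists of four points and $t\notin\underline W$, modulo $\PGL(2)$.
\end{itemize}
\end{thmx}

Both theorems come from one formula. We arrange that $\det E$ has degree 3 and use it to embed $C$ in $\P^2$. The sections of $E$ whose value at $t_i$ lies in $p_i$ have a basis $u_i,v_i$, and
\[
\ell_i(\mE)=\{u_i\wedge v_i=0\}
\]
is a line through $t_i$. The isomorphism of Theorem \ref{A} is $(\ell_1,\ell_2)$, and $\Gamma$ is the image of the cubic under the projections from $t_1$ and $t_2$. The two rulings therefore differ on $\Gamma$ by the class of $t_2-t_1$, which gives Theorem \ref{B}. We also recover the description of simple bundles by two copies of $\P^1\times\P^1$ glued outside $\Gamma$.

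In \cite{FV}, Theorem \ref{A} rests on Atiyah's classification \cite{At} and on a list of the bundles in each $s$-equivalence class. Theorem \ref{B} further uses a second list in even degree, Tu's theorem \cite{Tu}, two coordinate systems, a symmetry of $\Gamma$ and the computation of its points of tangency with the rulings. We need none of these. Our tools are Riemann--Roch, Serre duality, base change and the seesaw principle. As the formula makes sense in families, we do not need the normality of the moduli space either, nor even its existence.

We keep from \cite{FV} the passage to odd degree and the family of all parabolic structures on the stable bundle; see \cite{FLM} for this family with more punctures. The divisor of $u_i\wedge v_i$ is the usual determinantal divisor behind Tu's isomorphism, so our map is a direct construction of the coordinates of \cite{FV}. Lines in the plane of the cubic are used to describe Tu's isomorphism in rank 3 in \cite{AKL}. Theorem \ref{A} is applied to Higgs bundles in \cite{FL}, and a Torelli theorem for three or more punctures is proved in \cite{FJ} by means of the Hitchin map.

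The last section is a complement, on which the two theorems do not depend. In \cite{FV}, the moduli space is doubly covered by a moduli space $\mS$ of parabolic bundles on $(\P^1,\underline W+t)$, which is a del Pezzo surface of degree 4. We replace the explicit computation of this cover by the standard correspondence between parabolic and equivariant bundles \cite{Bi}, used for hyperelliptic curves in \cite{Ku}. Let $\tau$ be the covering involution, let the $\sigma_k$ be lifts of the twists by 2-torsion line bundles, and let $\psi_T$ be a lift of the elementary transformation over $T$.

\begin{thmx}\label{C}
The $\sigma_k$, $\psi_T$ and $\tau$ generate a group of order $16$. It equals $\Aut(\mS)$ if and only if no nontrivial element of $\PGL(2)$ preserves the set $\underline W\cup\{t\}$.
\end{thmx}

The condition on the five points is not stated in \cite{FV}, but it is needed: it fails for the fifth roots of unity. See \cite{AFKM} for the analogous result with $n\ge5$ general points.

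\section{Moduli spaces and elementary transformations}

In this section we fix our definitions and reduce to bundles of degree 3.

\subsection{The moduli problem}
If $\mE$ is semistable and $\ind(L)=0$, the graded bundle $\gr\mE$ is $L\oplus E/L$, with its direction over $t_i$ in the first summand if $p_i\subset L$ and in the second otherwise. If $\mE$ is stable, $\gr\mE=\mE$. Bundles with isomorphic graded bundles are called $s$-equivalent.

The coarse moduli space is a structure of variety $B$ on the set of $s$-equivalence classes with two properties:
\begin{enumerate}
\item[(M1)] every family of semistable bundles over a variety $S$ induces a morphism $S\to B$;
\item[(M2)] a map from $B$ to a variety is a morphism whenever its composites with all the maps in (M1) are morphisms.
\end{enumerate}
There is at most one such structure. The GIT space of \cite{MS} has these properties, being a categorical quotient of a variety which carries a family.

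\subsection{Elementary transformations}
Let $E_i\subset E$ be the sheaf of sections whose value at $t_i$ lies in $p_i$. It is a vector bundle of determinant $(\det E)(-t_i)$. Taking the kernel of $E_i|_{t_i}\to E|_{t_i}$ as new direction defines the parabolic bundle $\elm_{t_i}\mE$.

A subbundle $L$ through $p_i$ becomes a subbundle $L$ which avoids the new direction. A subbundle $L$ avoiding $p_i$ becomes a subbundle $L(-t_i)$ through the new direction. Hence indices are preserved if $\mu_i$ is replaced by $1-\mu_i$, and $\elm_{t_i}$ commutes with $\gr$. It works in families, and its square is the twist by $\O(-t_i)$. So it is an equivalence of moduli problems, as is any twist, and it carries wall to wall.

Applying $\elm_{t_1}$ if necessary, we make the degree odd. Applying $\elm_T=\elm_{t_1}\elm_{t_2}$ if necessary, we make $\mu_1+\mu_2\le1$. After a twist, we may thus assume that
\begin{equation}\label{norm}
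\det E=H,\qquad \deg H=3,\qquad \mu_1+\mu_2\le1,\qquad \bmu\neq(1,0),(0,1).
\end{equation}

\section{Rank 2 vector bundles over a plane cubic}

Put $V=H^0(H)^*$ and embed $C$ in the plane $\P^2$ of lines in $V$. For $x,q\in C$, let $\overline{xq}$ be the chord joining them, or the tangent if $x=q$.

\subsection{The quotient bundle}
Consider the tautological sequence
\[
0\to H^{-1}\to V\otimes\O\to Q\to0 .
\]
Then $\det Q=H$, and \emph{a direction in $Q|_x$ is a line of $\P^2$ through $x$}. Part (2) below is a special case of a result of \cite{At}; the usual evaluation sequence proves it directly.

\begin{lemma}\label{Q}
\begin{enumerate}
\item All line subbundles of $Q$ have degree at most $1$. Those of degree $1$ are the subbundles $L_q\cong\O(q)$, for $q\in C$, whose direction at $x$ is $\overline{xq}$.
\item If $E$ has rank $2$, determinant $H$ and no line subbundle of degree greater than $1$, then $E\cong Q$. Moreover $H^0(Q)=V$.
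\end{enumerate}
\end{lemma}

\begin{proof}
(1) A quotient line bundle $Q/L$ is globally generated. It is nontrivial, since a map $Q\to\O$ is a linear form vanishing on $C$. So $\deg Q/L\ge2$, that is, $\deg L\le1$.

A nonzero $v\in V$ defines a section of $Q$ which vanishes at $x$ exactly when $x=[v]$. If $[v]=q\in C$, this section spans a subbundle $L_q$ of positive degree, so $L_q\cong\O(q)$. Its direction is $\overline{xq}$ at $x\neq q$, and by continuity at $q$ too. Conversely, if $\deg L=1$, then $h^0(Q/L)=2$, so some nonzero $v\in V$ is a section of $L$. It has a zero $q$, and $L=L_q$.

(2) Quotient line bundles of $E$ have degree at least 2, so $\Hom(E,N)=0$ for line bundles $N$ of degree at most 1. By Serre duality, $H^1(E)=H^1(E(-x))=0$ for all $x$. Thus $E$ is globally generated with $h^0(E)=3$, and determinants identify the kernel in
\[
0\to H^{-1}\to\O^3\to E\to0 .
\]
The first map is given by three sections of $H$. A linear relation among them would give a nonzero map $E\to\O$. So they form a basis of $H^0(H)$, and $E\cong Q$. In particular $h^0(Q)=3$, so the injection $V\to H^0(Q)$ is onto.
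\end{proof}

\subsection{The two pencils}
Let $P_i=|H(-t_i)|\cong\P^1$ be the pencil of lines through $t_i$, and let $P=P_1\times P_2$. The surface $P$ parametrizes the family $(Q,l_1,l_2)$ of all parabolic structures on $Q$. Define
\[
\gamma:C\to P,\qquad \gamma(q)=(\overline{t_1q},\overline{t_2q}).
\]
Its components are the double covers given by $H(-t_1)$ and $H(-t_2)$, so the next lemma applies to it.

\begin{lemma}\label{emb}
Two non-isomorphic line bundles $A_1,A_2$ of degree $2$ embed $C$ in $\P^1\times\P^1$ with bidegree $(2,2)$.
\end{lemma}

\begin{proof}
Each defines a map of degree 2 to $\P^1$. A subscheme of length 2 contracted by both maps would be a divisor in both $|A_1|$ and $|A_2|$.
\end{proof}

\section{The coarse moduli space of parabolic bundles}\label{sec:moduli}

In this section we prove Theorem \ref{A}. Under \eqref{norm}, the index $3-2\deg L\pm\mu_1\pm\mu_2$ is nonnegative when $\deg L\le1$ and nonpositive when $\deg L\ge2$. It vanishes exactly when $\bmu$ is on the wall and either
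\begin{enumerate}
\item[(a)] $\deg L=1$ and $L$ contains both directions, or
\item[(b)] $\deg L=2$ and $L$ contains neither.
\end{enumerate}
In both cases the graded bundle is, for some $q\in C$,
\[
\mG_q=\O(q)\oplus H(-q),\quad\text{with both directions in }\O(q).
\]
By Lemma \ref{Q}, every $(Q,l_1,l_2)$ is semistable, and it has a subbundle of type (a) exactly when $(l_1,l_2)\in\gamma(C)$. Any other semistable bundle has a subbundle of type (b), and occurs only on the wall.

\begin{proposition}\label{lines}
Let $\mE$ be semistable. Then $h^0(E_i)=2$, and the wedge product of a basis is a nonzero section of $\det E_i=H(-t_i)$. Let $\ell_i(\mE)\in P_i$ be the line it defines, and put $\ell=(\ell_1,\ell_2)$. Then
\begin{enumerate}
\item $\ell(Q,l_1,l_2)=(l_1,l_2)$;
\item $\ell(\mE)=\gamma(q)$ if $\gr\mE=\mG_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\mE=(Q,l_1,l_2)$. Then $H^0(E_i)\subset V$ is the plane lying over $l_i$. If $u,v$ is a basis of it, $u\wedge v$ is the linear form $\det(\,\cdot\,,u,v)$, which is an equation of $l_i$. This proves (1). It also proves (2) in this case, because the directions of $L_q$ over $T$ are $\gamma(q)$.

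Otherwise, let $L$ be of type (b), with $E/L=\O(q)$. As $p_i$ is transverse to $L$, there is an exact sequence
\[
0\to L(-t_i)\to E_i\to\O(q)\to0 .
\]
Both ends have degree 1, hence $h^0=1$ and $h^1=0$. So a basis of $H^0(E_i)$ consists of the section of $L(-t_i)$ and a lift of the section of $\O(q)$. Its wedge product is the product of these two sections. This is a nonzero section of $H(-t_i)$ vanishing at $q$, so $\ell_i(\mE)=\overline{t_iq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Off the wall, the semistable bundles are the $(Q,l_1,l_2)$ and are all stable. By (1), $\ell$ is a bijection from their isomorphism classes onto $P$. On the wall, (1) gives a bijection from the stable classes onto $P\setminus\gamma(C)$. By (2) and the injectivity of $\gamma$, the map $\ell$ is also a bijection from the strictly semistable $s$-equivalence classes onto $\Gamma=\gamma(C)$. This is a smooth $(2,2)$-curve by Lemma \ref{emb}.

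To check (M1), take a family over $S$. For each member, $h^0(E_i)=2=\deg E_i$, so $H^1(E_i)=0$. By base change, locally on $S$ there are two sections which restrict to a basis of every $H^0(E_i)$. By the seesaw principle, the determinant of the family is, locally on $S$, the pullback of $H$ (see \cite[\S5]{Mu} for both facts). The wedge product of the two sections is then a regular map to $H^0(H(-t_i))\setminus\{0\}$. Hence $\ell_i:S\to P_i$ is a morphism.

Finally, the family $(Q,l_1,l_2)$ induces the identity of $P$, which gives (M2).
\end{proof}

\begin{remark}
At the excluded weight $(1,0)$ no bundle is stable. Indeed, a subbundle of degree at least 2 has nonpositive index, and if $E=Q$, then $l_1=\overline{t_1q}$ for some $q$, so that $\ind(L_q)=0$. The graded bundles fall into finitely many families parametrized by $C$, so the moduli space cannot be a surface. The same holds at $(0,1)$.
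\end{remark}

\section{Simple bundles and the Torelli result}

\subsection{The two charts}
A parabolic bundle is simple if its only automorphisms are scalars. We keep the determinant $H$. Choose $R$ with $R^2=\O(T)$, and let $\phi=\elm_T\otimes R$. This operation exchanges the two sides of the wall. By Section \ref{sec:moduli}, there are therefore just three moduli problems, represented by $\mu_1=\mu_2=\frac14$, $\frac12$ and $\frac34$. Call their moduli spaces $X_<$, $X_=$ and $X_>$.

\begin{proposition}
The simple bundles are the points of $X_<$ and $X_>$. The map $\ell$ identifies each of these spaces with $P$, and a point of $P$ represents the same bundle in both if and only if it lies outside $\Gamma$.
\end{proposition}

\begin{proof}
Stable bundles are simple, as usual. Let $\mE$ be simple and not in $X_<$. Then $E$ has a subbundle $M$ of degree $m\ge2$. Since $M\otimes(E/M)^{-1}$ has degree $2m-3>0$, we have $E\cong M\oplus E/M$ and $\dim\End E=2m-1$. Each direction imposes at most one linear condition on $\End E$, and none if it lies in $M$. So $m=2$ and $M$ avoids both directions. Any other line subbundle maps nontrivially to $E/M$, and so has degree at most 1. If its degree is 1, it is a complement to $M$, and by simplicity it does not contain both directions. Hence $\mE$ is stable for the weights $\frac34$ and semistable for the weights $\frac12$.

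In particular, $\ell$ is defined on $X_>$. The operation $\phi$ induces an isomorphism $X_<\to X_>$ and an automorphism of $X_==P$, and these commute with $\ell$. So $\ell:X_>\to P$ is an isomorphism. Finally, $(Q,l_1,l_2)$ is stable for the weights $\frac34$ exactly when it has no subbundle of type (a).
\end{proof}

Thus simple bundles are parametrized by two copies of $P$ glued along $P\setminus\Gamma$.

\subsection{The Torelli result}
We use the classical description of $(2,2)$-curves by pairs of line bundles (see \cite[\S6]{BH}), which we recall in the proof.

\begin{proof}[Proof of Theorem \ref{B}]
A smooth $(2,2)$-curve $X$ has genus one by adjunction. Its projections are double covers, given by line bundles $A_1,A_2$ of degree 2. These are not isomorphic, since otherwise the projections would have the same fibres. Together with Lemma \ref{emb}, this identifies $\mathbf G$-orbits with isomorphism classes of triples $(X,A_1,A_2)$ with $A_1\not\cong A_2$.

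Translations of $X$ act trivially on $\Pic^0X$ and transitively on $\Pic^2X$ and on $\Pic^1X=X$. Hence both maps
\[
(X,A_1,A_2)\mapsto(X,A_1\otimes A_2^{-1}),\qquad (X,t_1,t_2)\mapsto(X,\O(t_2-t_1))
\]
induce bijections onto the isomorphism classes of pairs $(X,\delta)$ with $\delta\in\Pic^0X$ nontrivial. The order of the punctures, and therefore that of the rulings, is immaterial, since the involution of the double cover defined by $|t_1+t_2|$ exchanges $t_1$ and $t_2$.

We obtain a bijection between $\mathbf G$-orbits and 2-punctured curves. For the curve $\Gamma=\gamma(C)\cong C$ we have $A_i=H(-t_i)$, so $\delta=\O(t_2-t_1)$. The bijection thus sends $\Gamma$ to $(C,T)$.

For the second bijection, the double cover defined by $|T|$ has a set $\underline W$ of four branch points, and $T$ is its fibre over a point $t\notin\underline W$. Conversely, $\underline W$ determines the double cover up to isomorphism, and $t$ determines $T$.
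\end{proof}

\begin{remark}
Let $q\in\Gamma$ be a ramification point of the first projection, and let $q+q'$ be the fibre of the second projection through $q$. Then $\O(q-q')=A_1\otimes A_2^{-1}$, so $(\Gamma,q+q')\cong(C,T)$. This recovers the reconstruction of $T$ from tangent rulings given in \cite{FV}.
\end{remark}

\section{The double cover and its del Pezzo geometry}

Let $\pi:C\to\P^1$ be the double cover defined by $|T|$, with involution $\iota$ and ramification divisor $W\sim2T$. Fix $0<\mu<1$ and put $B=\Bun_{\O}^{(\mu,\mu)}(C,T)$. Let $\mS$ be the moduli space of degree 0 parabolic bundles on $(\P^1,\underline W+t)$, with weight $\frac12$ on $\underline W$ and $\mu$ at $t$. Here every index lies in $\mathbb Z\pm\mu$, so none vanishes. We use the known fact that $\mS$ is a smooth irreducible projective surface \cite{MS,LS}.

\subsection{The map $\Phi$}
For $\mF$ in $\mS$, let $\Phi(\mF)$ be $\elm_W(\pi^*\mF)\otimes\O(W-T)$, with the directions over $W$ forgotten. This is the map of \cite{FV}.

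\begin{proposition}
The map $\Phi:\mS\to B$ is a double cover branched along $\Gamma$.
\end{proposition}

\begin{proof}
Call a \emph{symmetry} of $\mE$ an involution $j$ of $E$ lifting $\iota$, which exchanges $p_1$ and $p_2$ and has eigenvalues $1,-1$ over each point of $W$. Near such a point, choose a coordinate $z$ with $\iota^*z=-z$, and a frame $e_1,e_2$ of $\mF$ with $e_1$ in the parabolic direction. Then $\Phi(\mF)$ has the frame $e_1/z,e_2$, so the natural lift of $\iota$ is a symmetry. Conversely, given a symmetry, averaging provides a local frame $f_1,f_2$ with $f_1$ anti-invariant and $f_2$ invariant. The invariant sections of $E(T)$ then form a bundle on $\P^1$ with frame $zf_1,f_2$, on which we mark the direction of $zf_1$, and over $t$ the direction given by $p_1$. These constructions are mutually inverse. So degree 0 parabolic bundles $\mF$ correspond to pairs $(\mE,j)$ with $\det E=\O$.

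Subbundles $N$ of $\mF$ correspond to invariant subbundles $L$ of $E$. If $N$ contains $k$ directions over $\underline W$, then $\deg L=2\deg N+k-2$, whence $\ind(L)=2\ind(N)\neq0$. If $L$ is not invariant, the wedge product $L\otimes jL\to\O$ is nonzero. Then either $\deg L<0$ and $\ind(L)>0$, or $\deg L=0$ and $E=L\oplus jL$. In the latter case $L$ cannot contain both directions, as $jL$ would too, so $\ind(L)\ge0$. Therefore $\mF$ is stable if and only if $\mE$ is semistable. As the construction works in families, $\Phi$ is a morphism.

If $\mE$ is strictly semistable, this discussion gives $E=L\oplus jL$ with $p_1\subset L$ and $p_2\subset jL$. The pair $(\mE,j)$ is determined by $L$, so a point of $\Gamma$ has at most one preimage. A stable $\mE$ is simple, so it has either no symmetry or exactly two, $\pm j$, and these give non-isomorphic pairs. Thus $\Phi$ is a finite morphism between irreducible projective surfaces. It is then surjective, with one point over each point of $\Gamma$ and two over every other point.
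\end{proof}

\subsection{The group of automorphisms}
We use the following classical result \cite[\S8.6]{Do}. A smooth surface cut out by two quadrics in $\P^4$ is del Pezzo of degree 4, and its pencil of quadrics has five singular members. Its automorphism group has order $16\,|K|$, where $K\subset\PGL(2)$ is the stabilizer of this set of five members.

\begin{proof}[Proof of Theorem \ref{C}]
Choose $w\in W$. The twists by the four 2-torsion line bundles and $\phi_T=\elm_T\otimes\O(w)$ are commuting automorphisms of $(B,\Gamma)$ of order at most 2. Identify $\Gamma$ with $\Pic^0C$ by taking the summand $L$ of $\gr\mE$ through $p_1$. The twists act by translations, and $\phi_T$ acts by $L\mapsto L^{-1}(w-t_1)$. So they generate a group of order 8. Since $\Pic B$ has no torsion, the double cover branched along $\Gamma$ is unique, and each of these eight elements has two lifts. This gives the group of order 16.

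In the Segre embedding, write $B=\{f=0\}$ and $\Gamma=\{f=g=0\}$, with $f,g$ quadratic forms on $\P^3$. Then $\mS=\{f=0,\ y^2=g\}\subset\P^4$. Setting $y=0$ identifies the pencil of $\mS$ with the pencil $\Lambda$ of quadrics through $\Gamma$. The singular members of the former correspond to $f$ and to the cones in $\Lambda$.

Now identify $\Gamma$ with $C$ by $\gamma$, so that $\O_\Gamma(1)=H^2(-T)$. For $x\in C$, the multiplication
\[
H^0(H(-x))\otimes H^0(H(-\iota x))\to H^0(H^2(-T))
\]
is a $2\times2$ matrix of linear forms on $\P^3$. Its determinant is a member of $\Lambda$ whose rulings cut out $|H(-x)|$ and $|H(-\iota x)|$. This member determines $\{x,\iota x\}$. It is a cone when $x\in W$, and it is $f$ when $x\in T$. We obtain an isomorphism $C/\iota\to\Lambda$ which carries $\underline W\cup\{t\}$ to the five singular members. So $K$ is the stabilizer of $\underline W\cup\{t\}$, and our subgroup has index $|K|$ in $\Aut(\mS)$.
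\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} R.~Alvarenga, I.~Kaur and F.~Loray. Moduli of parabolic bundles on an elliptic curve. arXiv:2605.25087.

\bibitem{AFKM} C.~Araujo, T.~Fassarella, I.~Kaur and A.~Massarenti. On automorphisms of moduli spaces of parabolic vector bundles. arXiv:1902.04136.

\bibitem{At} M.~F. Atiyah. Vector bundles over an elliptic curve. \emph{Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem{BH} M.~Bhargava and W.~Ho. Coregular spaces and genus one curves. arXiv:1306.4424.

\bibitem{Bi} I.~Biswas. Parabolic bundles as orbifold bundles. \emph{Duke Math. J.}, 88:305--325, 1997.

\bibitem{Do} I.~V. Dolgachev. \emph{Classical algebraic geometry}. Cambridge University Press, 2012.

\bibitem{FJ} T.~Fassarella and L.~Justo. A Torelli theorem for moduli spaces of parabolic vector bundles over an elliptic curve. arXiv:2008.05229.

\bibitem{FL} T.~Fassarella and F.~Loray. Moduli of Higgs bundles over the two punctured elliptic curve. arXiv:2602.15179.

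\bibitem{FLM} T.~Fassarella, F.~Loray and A.~Muniz. On the moduli of logarithmic connections on elliptic curves. arXiv:2008.11767.

\bibitem{FV} N.~Fern\'andez Vargas. Geometry of the moduli of parabolic bundles on elliptic curves. arXiv:1611.05417.

\bibitem{Ku} C.~Kumar. Invariant vector bundles of rank 2 on hyperelliptic curves. \emph{Michigan Math. J.}, 47:575--584, 2000.

\bibitem{LS} F.~Loray and M.-H. Saito. Lagrangian fibrations in duality on moduli spaces of rank 2 logarithmic connections over the projective line. \emph{Int. Math. Res. Not.}, 4:995--1043, 2015.

\bibitem{MS} V.~B. Mehta and C.~S. Seshadri. Moduli of vector bundles on curves with parabolic structures. \emph{Math. Ann.}, 248:205--239, 1980.

\bibitem{Mu} D.~Mumford. \emph{Abelian varieties}. Oxford University Press, 1970.

\bibitem{Tu} L.~W. Tu. Semistable bundles over an elliptic curve. \emph{Adv. Math.}, 98:1--26, 1993.

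\end{thebibliography}

\end{document}
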